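\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}

\newcommand{\TJR}{\textsc{Token Jumping}\xspace}
\newcommand{\TSR}{\textsc{Token Sliding}\xspace}
\newcommand{\PSPACE}{\ensuremath{\mathsf{PSPACE}}\xspace}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}

\title{Token jumping in graphs excluding a subdivided claw}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \TJR problem we are given two independent sets of a graph, and we ask whether one can be turned into the other by relocating one vertex at a time while keeping the set independent. We determine its complexity on $H$-free graphs for every subdivided claw $H$. Our main result is a polynomial-time algorithm for $S_{1,1,3}$-free graphs, where $S_{1,1,3}$ is the claw with one edge subdivided twice. This class contains all fork-free and all $P_5$-free graphs, the two cases singled out by Bartier, Bousquet and M\"uhlenthaler. We also show that the problem is \PSPACE-complete when $H$ is $S_{1,1,4}$, $S_{1,2,2}$ or $P_7$. The complexity is thereby determined for every connected graph $H$ except $P_6$.
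\end{abstract}

\section{Introduction}

Reconfiguration is the study of the solution space of a search problem. One fixes an elementary change and asks whether two given solutions are linked by such changes, without ever leaving the space; see~\cite{Nis} for a survey. For independent sets, a solution is viewed as a placement of tokens on pairwise non-adjacent vertices. In \TJR a token may move to any vertex, and in \TSR it must move along an edge. Both problems are \PSPACE-complete~\cite{HD,IDH}. We are interested in their complexity on \emph{$H$-free} graphs, those with no induced subgraph isomorphic to $H$.

The model for this question is the maximum independent set problem. Let $P_t$ be the path on $t$ vertices, and let $S_{a,b,c}$ be the tree with three leaves at distances $a$, $b$, $c$ from its vertex of degree three. These trees are the \emph{subdivided claws}; $S_{1,1,1}$ is the \emph{claw} and $S_{1,1,2}$ is the \emph{fork}. For connected $H$, finding a maximum independent set in an $H$-free graph is NP-hard unless $H$ is a path or a subdivided claw~\cite{Ale82}. It takes polynomial time for the claw~\cite{Min,Sbi}, the fork~\cite{Ale04,LM08}, $P_5$~\cite{LVV} and $P_6$~\cite{GKPP}, and quasi-polynomial time for all paths and subdivided claws~\cite{GLM}. Bartier, Bousquet and M\"uhlenthaler began the corresponding classification for reconfiguration.

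\begin{theorem}[\cite{BBM}]\label{thm:bbm}
If $H$ is connected and is neither a path nor a subdivided claw, then \TJR and \TSR are \PSPACE-complete on $H$-free graphs.
\end{theorem}

They also solved \TSR on fork-free graphs in polynomial time. They asked for a complete classification, and in particular about \TJR on fork-free graphs and about $P_5$-free graphs. For sliding, the $P_5$-free case is \PSPACE-complete because split graphs are $P_5$-free~\cite{BKL}. For jumping, algorithms were known when $H$ is $P_4$~\cite{Bon} or the claw~\cite{BKW}. Our main result covers the fork and $P_5$ at once, since both are induced subgraphs of $S_{1,1,3}$.

\begin{theorem}\label{thm:main}
\TJR can be solved in polynomial time on $S_{1,1,3}$-free graphs.
\end{theorem}

No larger subdivided claw can take the place of $S_{1,1,3}$, unless $\mathsf P=\PSPACE$.

\begin{theorem}\label{thm:hard}
\TJR is \PSPACE-complete on graphs that are both $P_7$-free and $S_{1,1,4}$-free, and on $S_{1,2,2}$-free graphs.
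\end{theorem}

A subdivided claw that contains neither $S_{1,1,4}$ nor $S_{1,2,2}$ is an induced subgraph of $S_{1,1,3}$. The three theorems therefore give the following.

\begin{corollary}
Let $H\neq P_6$ be a connected graph. \TJR on $H$-free graphs is solvable in polynomial time if $H$ is an induced subgraph of $S_{1,1,3}$, and is \PSPACE-complete otherwise.
\end{corollary}

We do not settle the case $H=P_6$.

\paragraph{Overview of the proofs.}
Both parts of Theorem~\ref{thm:hard} are reductions from nondeterministic constraint logic. The first stores the state in small blocks that can be inspected only by temporarily taking tokens out of them. The second encodes the state as a matching in an edge-weighted bipartite graph.

The proof of Theorem~\ref{thm:main} rests on a relaxation of modules. A connected set is \emph{shallow} if no outside vertex starts an induced $P_4$ that continues inside the set. In an $S_{1,1,3}$-free graph, deleting the closed neighborhood of a claw leaves shallow components. If we alternate such deletions with modular decomposition, only polynomially many subproblems arise, because each deletion subsumes the earlier ones (Lemma~\ref{lem:reset}). By looking at a claw with as few tokens as possible around it, we cover all independent sets by polynomially many vertex sets whose components are claw-free or are such subproblems. This already computes maximum-weight independent sets, which we need as a subroutine.

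For reconfiguration we introduce a polynomial family of induced subgraphs, called \emph{faces}, in which the problem can be solved recursively. We cover a reconfiguration sequence by maximal intervals that each stay within one face. The key step (Lemma~\ref{lem:link}) is that the passage from one face to the next can be rerouted through an independent set taken from a polynomial list, which depends only on the graph. The problem then becomes connectivity in a graph of polynomial size. The degree of the resulting polynomial is large, and we make no attempt to reduce it.

\paragraph{Related work.}
\TJR is polynomial on even-hole-free graphs~\cite{KMM} and NP-complete on bipartite graphs~\cite{LM19}. It was recently shown to be NP-hard at treewidth four~\cite{AHMS}. We use the algorithm of Bonsma, Kami\'nski and Wrochna for claw-free graphs~\cite{BKW} as a black box. Our treatment of modules (Lemma~\ref{lem:subst}) follows the greedy method of Bonsma~\cite{Bon} and of Belmonte et al.~\cite{BHL}; we prove it in the form we need.

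Maximum-weight independent set on $S_{1,1,3}$-free graphs is listed as open in~\cite{Kar,ACDR}. The results in the literature that we know of give quasi-polynomial time~\cite{GLM}, or polynomial time under an extra restriction such as excluding an induced biclique~\cite{CR}. We therefore include a proof of the subroutine. Our choice of a claw with few tokens around it is modeled on Farber's argument for $2K_2$-free graphs~\cite{Far} and its extension to claws by Brandst\"adt and Mosca~\cite{BM}. The use of modular decomposition follows Lozin and Milani\v c~\cite{LM08}.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:hard} proves Theorem~\ref{thm:hard}. Section~\ref{sec:shallow} develops the structure of $S_{1,1,3}$-free graphs. Section~\ref{sec:mwis} computes maximum-weight independent sets, and Section~\ref{sec:tj} proves Theorem~\ref{thm:main}. Open questions are collected in Section~\ref{sec:conclusion}.

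\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, and we identify a vertex set with the subgraph it induces. For a vertex set $X$, let $N(X)$ be the set of vertices outside $X$ with a neighbor in $X$, and let $N[X]=X\cup N(X)$. A vertex $z\notin X$ is \emph{complete} to $X$ if it is adjacent to all of $X$, \emph{anticomplete} if it is adjacent to none of $X$, and \emph{mixed} on $X$ otherwise. If $z$ is mixed on a connected set $X$, then $X$ has an edge $uv$ such that $z$ is adjacent to $u$ but not to $v$. Two disjoint sets are anticomplete if no edge joins them.

A \emph{co-component} is a component of the complement. A \emph{hole} is an induced cycle of length at least four, and a graph with no hole is \emph{chordal}. We write $\langle a;d,d';u,v,w\rangle$ for an induced $S_{1,1,3}$ with center $a$, pendant vertices $d,d'$ and long leg $u,v,w$.

\paragraph{Modular decomposition.}
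A \emph{module} is a non-empty set on which no outside vertex is mixed. A module of a module is a module. A module is \emph{strong} if every module that meets it contains it or is contained in it. The strong modules form a tree with $O(n)$ nodes, computable in polynomial time~\cite{MS}. By Gallai's theorem~\cite{Gal}, a strong module $D$ with at least two vertices is of one of three types.
\begin{itemize}
\item \emph{Parallel}: its children are its components.
\item \emph{Series}: its children are its co-components.
\item \emph{Prime}: $D$ and its complement are connected, and every module properly contained in $D$ lies in a single child.
\end{itemize}
A module that is not strong is a union of at least two children of a parallel or series module. Hence any module with at least two vertices that is connected and has a connected complement is a prime strong module. We call it simply a \emph{prime module}.

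\paragraph{Independent Set Reconfiguration.}
A \emph{$\theta$-sequence} in $X$ is a sequence of independent subsets of $X$ of size at least $\theta$, each obtained from the previous one by adding or removing one vertex. If such a sequence joins $I$ to $J$, we write $I\sim_\theta J$ in $X$, and the equivalence class of $I$ is called its \emph{$\theta$-class}. Two nested independent sets of size at least $\theta$ are equivalent, and for $\theta\le 0$ all independent sets are equivalent. Two independent sets of size $k$ are joined by token jumps if and only if $I\sim_{k-1}J$~\cite{KMM}.

For $\theta\le |I|$, let $\beta_X(I,\theta)$ be the largest size of a set in the $\theta$-class of $I$. The \emph{profile} of $(I,J)$ in $X$ consists of the functions $\beta_X(I,\cdot)$ and $\beta_X(J,\cdot)$ and of the set of all $\theta$ with $I\sim_\theta J$.

On claw-free graphs, maximum-weight independent set~\cite{Min,NT} and \TJR~\cite{BKW} are solvable in polynomial time. So is maximum independent set on chordal graphs~\cite{Gav}. Part (a) of the next lemma is from~\cite{KMM}.

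\begin{lemma}\label{lem:easy}
\emph{(a)} In a chordal graph, $I\sim_\theta J$ whenever $|I|,|J|>\theta$. \emph{(b)} Profiles in chordal graphs and in claw-free graphs can be computed in polynomial time.
\end{lemma}
\begin{proof}
(a) We may assume $|I|=|J|=\theta+1$. The symmetric difference induces a forest, so some vertex of $J\setminus I$ has at most one neighbor in $I\setminus J$. Exchange it for that neighbor, or for any vertex of $I\setminus J$ if it has none, and repeat.

(b) Let $\theta\ge1$. A maximal independent set of size $\theta$ is alone in its class. Every other class contains a set of size $\theta+1$, and such sets can be compared by (a) or by~\cite{BKW}. Such a class also contains a maximum independent set. For chordal graphs this follows from (a). In a claw-free graph a non-maximum independent set has an augmenting path, which can be exchanged while losing at most one vertex at any time.
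\end{proof}

\section{Hardness}\label{sec:hard}

Membership in \PSPACE is standard. We reduce from the following problem. We are given a graph $A$ partitioned into $n$ cliques of size two or three, each joined by edges to at most three other cliques. A \emph{transversal} has one vertex in each clique. A \emph{move} replaces one vertex of an independent transversal so that the result is again an independent transversal. We must decide whether two given independent transversals are joined by moves.

This problem is \PSPACE-complete, being a restatement of nondeterministic constraint logic~\cite{HD}. There, a cubic graph with edge weights $1$ and $2$ must be oriented so that each vertex has in-weight at least $2$, and edges are reversed one at a time. For each edge, take a clique consisting of its two orientations. For each vertex, take a clique consisting of the minimal sets of incident edges of weight at least $2$. Join such a set to every orientation that directs one of its edges away from the vertex. An independent transversal is a legal orientation together with a set of incoming edges at each vertex that witnesses legality. Valid witnesses can be exchanged freely, and an edge can be reversed exactly when no chosen witness uses it.

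\begin{lemma}
\TJR is \PSPACE-hard on graphs that are $P_7$-free and $S_{1,1,4}$-free, even for maximum independent sets.
\end{lemma}
\begin{proof}
For each clique $K$ create a \emph{block} $\{v^1,v^2:v\in K\}$, in which $u^h$ and $v^{h'}$ are adjacent if and only if $u\ne v$. A \emph{rule} consists of a clique $K$, two vertices $u_0,u_1\in K$, and a vertex $v_j$ from each of the cliques $L_1,\dots,L_r$ joined to $K$, such that no $v_j$ is adjacent to $u_0$ or $u_1$. For each rule add \emph{rule vertices} $c_1,\dots,c_r,p_0,p_1,q$. The only edge among them is $p_0p_1$, and vertices of different rules are adjacent. The remaining edges are as follows.
\begin{itemize}
\item Each of $c_j,\dots,c_r,p_0,p_1,q$ is adjacent to the whole block of $L_j$ except $v_j^2$.
\item The vertex $p_b$ is adjacent to the whole block of $K$ except $u_b^2$, and $q$ is complete to that block.
\end{itemize}

An independent set uses vertices of at most one rule, and these lie in a list $c_1,\dots,c_r,p_b,q$. If the last one used is the $j$th of the list, then at most $2n-j$ block vertices can be used. So the maximum size is $2n$, and the rule vertices of a maximum independent set $I$ form a prefix of such a list. The set $I$ contains exactly one vertex $v^2$ of each block, and we select $v$. The only exception is the block of $K$ when $q,p_b\in I$, where we select $u_b$. This defines a transversal.

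Suppose a jump changes the selection in a block from $u$ to $u'$. It cannot replace $u^2$ by $u'^2$, since $u'^2$ has a second neighbor in $I$, namely $u^1$ or a rule vertex. It cannot replace $u^2$ by both $q$ and $p_b$, or conversely. So it exchanges $p_0$ and $p_1$ while $q\in I$. Then $v_1,\dots,v_r$ are selected, and the change is a move. Conversely, a move from $u_0$ to $u_1$ is simulated by the jumps $v_j^1\to c_j$ for $j=1,\dots,r$, then $u_0^1\to p_0$, $u_0^2\to q$, $p_0\to p_1$, and then the reverse jumps with $u_1,p_1$ in place of $u_0,p_0$.

It remains to examine induced paths. We use two facts.
\begin{enumerate}
\item[(i)] A rule vertex with a neighbor in a block has at most one non-neighbor in it.
\item[(ii)] Two non-adjacent rule vertices belong to the same rule. Every neighbor of the earlier one in the list is adjacent to the later one, except that $p_{1-b}$ is adjacent to $p_b$ but not to $q$.
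\end{enumerate}
Let $\Pi$ be an induced path with at least six vertices. Suppose two internal rule vertices of $\Pi$ are non-adjacent. By (ii), $\Pi$ contains consecutive vertices $p_{1-b},p_b,v,q$, followed by another neighbor of $q$. This is impossible, since $N(q)\subseteq N(p_0)\cup N(p_1)$. So $\Pi$ has at most two internal rule vertices, and if there are two they are consecutive. It has at least one, because blocks are $P_4$-free and pairwise anticomplete.

Let $g$ be the first internal rule vertex, and suppose it is preceded by three vertices $e,d,a$ in this order. Then $d$ and $a$ lie in one block. By (i), $e$ is a rule vertex, and then $e$ and $g$ contradict (ii). The same holds at the other end. So $\Pi=d\,a\,g\,g'a'd'$, where $g,g'$ are rule vertices and $a,a'$ are block vertices. In particular there is no induced $P_7$.

If $d$ were a rule vertex, it would be in the same rule as $g$ and $g'$, so $\{g,g'\}=\{p_0,p_1\}$. Then $a$ and $a'$ would lie in the block of $K$ and $d$ would be $q$, which is adjacent to $a'$. Hence $d$ is the unique non-neighbor of $g$ in the block of $a$. An induced $S_{1,1,4}$ contains two induced $P_6$'s that differ only in their first vertex, so there is none.
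\end{proof}

\begin{lemma}
\TJR is \PSPACE-hard on $S_{1,2,2}$-free graphs.
\end{lemma}
\begin{proof}
For each clique $K$ build a tree with labeled nodes. Its root has a label used nowhere else. For each $v\in K$ there is a path from the root whose further nodes are labeled by the neighbors of $v$ outside $K$, and which ends in a leaf labeled $v$. Form a bipartite graph $B$ with the tree nodes on one side, and the tree edges and the labels on the other. Join each node to its incident tree edges with weight $8$. Join it to its label with weight $6$ if it is a leaf, and with weight $5$ otherwise.

Let $W$ be $8$ times the number of tree edges, plus $6n$. The \emph{deficit} of a matching is $W$ minus its weight. A direct count shows that the deficit is $2j+6o+t$, where $j$ tree edges are unmatched, $o$ nodes are unmatched, and $t$ non-leaves are matched to labels. We add and remove edges of $B$ one at a time, keeping the deficit at most $9$.

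Call a matching \emph{normal} if its deficit is at most $1$. Then in each tree exactly one node, the \emph{position}, is matched to its label, and every other node is matched to the edge leading towards the position. At most one position is not a leaf. An edge of weight $8$ can be removed only from a normal matching, and two nodes can never be unmatched at the same time.

Start from a normal matching. If a position is unmatched, it can only take its label back. If another node $\nu'$ gives up its tree edge $\nu'\nu$, it can take that edge back, or take its label if the label is free. From then on, until the edge $\nu'\nu$ is matched again, only nodes matched to labels can become unmatched. The only one that can take $\nu'\nu$, apart from $\nu'$, is $\nu$, and only if $\nu$ is the position. Adding an edge of weight $8$ gives a normal matching. Thus the next normal matching is the old one, or has the position moved from $\nu$ to $\nu'$.

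Conversely, the position can be moved in this way whenever the label of $\nu'$ is free and all other positions are leaves: the deficit is $8$ or $9$ after each of the two removals. So one position at a time travels from a leaf to a leaf. It can reach the leaf $v$ from the root exactly when no neighbor of $v$ outside $K$ is selected. This simulates moves exactly.

Now take the line graph of $B$ and replace each vertex of weight $\omega$ by $\omega$ pairwise non-adjacent twins. With $\theta=W-9$, the $\theta$-sequences of this graph correspond to the sequences of matchings above. Subsets of size $\theta+1$ of the initial and final sets give the instance of \TJR. No two vertices of $S_{1,2,2}$ are twins, so an induced $S_{1,2,2}$ would yield a claw in a line graph, which is impossible.
\end{proof}

The two lemmas prove Theorem~\ref{thm:hard}.

\section{Shallow sets in $S_{1,1,3}$-free graphs}\label{sec:shallow}

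In this section $R$ is an $S_{1,1,3}$-free graph. A connected set $M$ is \emph{shallow} in $R$ if there is no induced path $zuvw$ with $z\notin M$ and $u,v,w\in M$. Equivalently, for every $z\notin M$, every component of $M-N(z)$ is a module of $M$. A connected module of $R$, or of a shallow set, is shallow.

A \emph{piece} of $R$ is a shallow set that is a module of $R-N[Q]$ for some induced $P_3$ $Q$. Every connected module of a piece is a piece. The next two lemmas provide pieces.

\begin{lemma}\label{lem:claw}
If $L$ is a connected set containing a claw, then every component $E$ of $R-N[L]$ is a piece.
\end{lemma}
\begin{proof}
Let the claw have center $c$ and leaves $l_1,l_2,l_3$. Let $z$ be mixed on $E$, say adjacent to $u$ and not to $v$ for an edge $uv$ of $E$. Then $z\in N(L)$. Take a shortest path $z=z_0,\dots,z_r$ in $L\cup\{z\}$ to a vertex with a neighbor in the claw. Then $v,u,z_0,\dots,z_r$ is an induced path, disjoint from the claw, in which only $z_r$ has neighbors in the claw. Let $p$ precede $z_r$ on this path, and let $p'$ precede $p$.

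Suppose $z_r$ is adjacent to neither $l_1$ nor $l_2$. If it is adjacent to $c$, we get $\langle c;l_1,l_2;z_r,p,p'\rangle$. Otherwise we get $\langle c;l_1,l_2;l_3,z_r,p\rangle$. By symmetry, $z_r$ is therefore adjacent to two leaves. If $r\ge1$, these two leaves and the three vertices preceding $z_r$ give an $S_{1,1,3}$ centered at $z_r$. So $z$ itself is adjacent to two leaves.

It follows that $z$ starts no induced $P_4$ into $E$, and that $z\in N[\{l_1,c,l_2\}]$. Thus $E$ is shallow and is a module of $R-N[\{l_1,c,l_2\}]$.
\end{proof}

\begin{lemma}\label{lem:hole}
If $M$ is shallow and contains a hole, then every component $E$ of $R-N[M]$ is a piece.
\end{lemma}
\begin{proof}
Let $z$ be mixed on $E$, with $u,v$ as above. Then $z\in N(M)$. Each component of $M-N(z)$ is a module of $M$, so some $a\in M\cap N(z)$ is complete to it. The component is a clique, since two non-adjacent vertices $d,d'$ in it would give $\langle a;d,d';z,u,v\rangle$. Hence $z$ has a neighbor in every induced $P_3$ of $M$. So $E$ is a module of $R-N[Q]$ for any induced $P_3$ $Q\subseteq M$.

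If $M\cap N(z)$ were a clique, then the neighborhood in $M$ of every vertex of $M-N(z)$ would be a clique, and $M$ would have no hole. So $z$ has two non-adjacent neighbors in $M$, and therefore starts no induced $P_4$ into $E$.
\end{proof}

We now cover the independent sets of $R$. Given an independent set $I$, call a vertex $v$ \emph{thin} if $|N[v]\cap I|\le2$. The vertices of $I$ are thin.

\begin{lemma}\label{lem:cover}
Suppose $R$ contains a claw. One can compute in polynomial time a family $\cX(R)$ of vertex sets such that every independent set $I$ is contained in some $X\in\cX(R)$ for which one of the following holds.
\begin{enumerate}
\item[(a)] Every component of $X$ is a piece or a single vertex.
\item[(b)] Every component of $X$ is a piece or consists of thin vertices. Moreover, the thin vertices induce a claw-free graph, and every other vertex has at least nine neighbors in $I$.
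\end{enumerate}
\end{lemma}
\begin{proof}
Choose a claw $L$ that minimizes $m=|N[L]\cap I|$.

Suppose first that $m\le8$, and let $T=N[L]\cap I$. The set $X=T\cup(R-N[L\cup T])$ contains $I$. It satisfies (a) by Lemma~\ref{lem:claw}, since $L\cup T$ is connected. We put into $\cX(R)$ all sets of this form, for all claws $L$ and all sets $T$ of at most eight vertices.

Now let $m\ge9$. No claw consists of thin vertices. A vertex that is not thin forms a claw with three of its neighbors in $I$, so it has at least $m$ neighbors in $I$. Some $a\in L$ is not thin, and then $T=N(a)\cap I$ has exactly $m$ vertices. Pick distinct $d_1,d_2,d_3\in T$ and put
\[
Z=R-N[\{a,d_1,d_2,d_3\}],\qquad B^+=N(a)\setminus N[\{d_1,d_2,d_3\}].
\]
Let $B$ consist of the vertices of $B^+$ that do not have three pairwise non-adjacent neighbors in $Z$, and let $X=\{d_1,d_2,d_3\}\cup B\cup Z$. This set depends only on $a,d_1,d_2,d_3$, and we put all such sets into $\cX(R)$. Note that $I\setminus T\subseteq Z$. We make two observations.
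\begin{enumerate}
\item No $b\in B^+$ is mixed on a component of $Z$, as this would give $\langle a;d_1,d_2;b,u,v\rangle$.
\item A vertex of $B^+\cup Z$ that is not thin has at least three neighbors in $I\cap Z$, because it has at least $m$ neighbors in $I$ and at most $m-3$ in $T$.
\end{enumerate}

Let $t\in T\cap B^+$. By 1, a component of $Z$ containing a neighbor of $t$ is complete to $t$, so it is disjoint from $I$. By 2, its vertices are thin. As there is no claw of thin vertices, $t\in B$. Hence $I\subseteq X$.

By 2, the vertices of $B$ are thin. A component of $Z$ with a neighbor in $B$ is complete to that neighbor, so it has no three independent vertices. By 2 again, its vertices are thin. Therefore each component of $X$ consists of thin vertices or is a component of $Z$. The latter are pieces by Lemma~\ref{lem:claw}.
\end{proof}

\section{Maximum-weight independent sets}\label{sec:mwis}

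From now on $G$ is the $S_{1,1,3}$-free input graph, with $n$ vertices. Let $\cD$ consist of
\begin{itemize}
\item the prime modules of $G$, and
\item the prime modules of $G-N[Q]$ that are shallow in $G$, where $Q$ ranges over the induced $P_3$'s of $G$.
\end{itemize}
The family $\cD$ has $O(n^4)$ members and can be computed in polynomial time. All its members are shallow in $G$, and every prime module of a member is a member. The following lemma is the reason why our recursion has only polynomially many subproblems.

\begin{lemma}\label{lem:reset}
Let $D\in\cD$, and let $R\subseteq D$ meet every child of $D$ in a non-empty independent set. Let $F$ be a prime module of a piece of $R$, and let $\widetilde F$ be the union of the children of $D$ that meet $F$. Then $\widetilde F\in\cD$ and $\widetilde F\ne D$. Moreover $F=\widetilde F\cap R$, and the children of $F$ are the intersections with $R$ of the children of $\widetilde F$.
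\end{lemma}
\begin{proof}
The set $F$ is itself a piece of $R$, say a module of $R-N[Q]$. Both $Q$ and $F$ are connected and contain an edge, so each meets at least two children of $D$. It follows that every child of $D$ is contained in $N[Q]$ or disjoint from it. So $\widetilde F\subseteq D-N[Q]$.

A vertex of $R\setminus F$ in the same child as some $u\in F$ would be adjacent to a neighbor of $u$ in $F$ but not to $u$. This is impossible, so $F=\widetilde F\cap R$. Since adjacency between distinct children is uniform, $\widetilde F$ is a module of $D-N[Q]$, and both $\widetilde F$ and its complement are connected.

Let $z\notin D\cup N[Q]$. As $D$ is shallow, the component of $D-N(z)$ containing $Q$ is a module of $D$. It meets two children and $D$ is prime, so it is all of $D$. Thus $z$ is anticomplete to $D$. Hence $\widetilde F$ is a prime module of $G-N[Q]$.

Consider an induced path $zuvw$ with $z\notin\widetilde F$ and $u,v,w\in\widetilde F$. Since $D$ is shallow, $z\in D$. The four vertices then lie in four distinct children, so there is a copy of the path in $R$. This contradicts the shallowness of $F$. So $\widetilde F$ is shallow in $G$ and belongs to $\cD$.

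Finally, the children of $D$ inside $\widetilde F$ are proper modules of $\widetilde F$, and their intersections with $R$ are proper modules of $F$. So each of them lies in a single child of $\widetilde F$, respectively of $F$. A union of them is a module of $\widetilde F$ if and only if its intersection with $R$ is a module of $F$. The last assertion follows.
\end{proof}

\begin{theorem}\label{thm:mwis}
A maximum-weight independent set of an $S_{1,1,3}$-free graph can be found in polynomial time.
\end{theorem}
\begin{proof}
An optimum of a graph is obtained from the optima of its prime modules by taking unions at parallel modules and a best child at series modules. So it suffices to solve every $D\in\cD$, which we do in order of increasing size. The optima of the children of $D$ are then available. Let $R$ contain one vertex of each child, weighted by the optimum of that child. Solving $D$ amounts to solving $R$.

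If $R$ is claw-free, we solve it directly. Otherwise, by Lemma~\ref{lem:cover}, an optimum of $R$ lies in some $X\in\cX(R)$ whose components are claw-free or are pieces. We try all such $X$ and solve each component. For a piece we need the optimum of each of its prime modules $F$. This is the optimum of $\widetilde F$, which is already known by Lemma~\ref{lem:reset}.
\end{proof}

Give the $i$th vertex of $G$ the weight $2^n+2^{n-i}$. Every vertex set $X$ then has a unique maximum-weight independent set, denoted by $\opt(X)$. It has maximum cardinality in $X$, and Theorem~\ref{thm:mwis} computes it.

\section{Token Jumping in $S_{1,1,3}$-free graphs}\label{sec:tj}

\subsection{Reduction to prime modules}

Let $X$ be partitioned into modules $M_1,\dots,M_p$. Put $O_i=\opt(M_i)$ and $R=\bigcup_iO_i$. For an independent set $I$, let $\pi(I)$ be the union of the sets $O_i$ such that $I$ meets $M_i$. This is an independent subset of $R$.

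\begin{lemma}\label{lem:subst}
The profile of $(I,J)$ in $X$ can be computed in polynomial time from the profile of $(\pi(I),\pi(J))$ in $R$ and the profiles of $(I\cap M_i,J\cap M_i)$ in the modules $M_i$.
\end{lemma}
\begin{proof}
Fix $\theta\le|I|$ and let $\alpha_i=|O_i|$. Call $i$ \emph{occupied} if $I$ meets $M_i$. Start with $b_i=|I\cap M_i|$ for occupied $i$, and $b_i=\alpha_i$ otherwise. Define
\[
\Delta=\sum_i(\alpha_i-b_i),\qquad \sigma=\beta_R(\pi(I),\theta+\Delta)-\theta-\Delta .
\]
As long as some occupied $i$ has $\beta_{M_i}(I\cap M_i,b_i-\sigma)>b_i$, raise $b_i$ to this value and recompute $\Delta$ and $\sigma$. Raising $b_i$ by $\delta$ raises $\sigma$ by at least $\delta$. So no threshold $b_j-\sigma$ ever increases, and all these values are defined. There are at most $|X|$ rounds.

Call $I^*$ \emph{current} if $I^*\sim_\theta I$, $\pi(I^*)=\pi(I)$, and for each occupied $i$ the set $I^*\cap M_i$ has size $b_i$ and is $(b_i-\sigma)$-equivalent to $I\cap M_i$ in $M_i$.

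A $(\theta+\Delta)$-sequence in $R$ that starts at $\pi(I)$ can be \emph{followed} from a current set $I^*$, as follows. Apply $\pi$ to all its members, so that each step adds or removes a whole set $O_j$ or does nothing. For each occupied $j$, use $I^*\cap M_j$ in place of $O_j$ until $O_j$ is removed for the first time. This loses at most $\Delta$ vertices, so we stay in the $\theta$-class of $I$.

\begin{claim}\label{cl:replace}
Let $I^*$ be current and $i$ occupied. Let $Z$ be $(b_i-\sigma)$-equivalent to $I^*\cap M_i$ in $M_i$, with $|Z|\ge b_i$. Then $(I^*\setminus M_i)\cup Z\sim_\theta I^*$.
\end{claim}
Indeed, follow a sequence in $R$ to a set of size $\theta+\Delta+\sigma$. If $O_i$ is removed on the way, stop there and return with $Z$ in place of $I^*\cap M_i$. Otherwise, at the end we have at least $\theta+\sigma-b_i$ vertices outside $M_i$, all anticomplete to $M_i$. We can therefore change $I^*\cap M_i$ into $Z$ and return. This proves the claim.

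By Claim~\ref{cl:replace}, a current set exists after every round. From now on we use the final values. Call $i$ \emph{rigid} if it is occupied and $b_i>\sigma$. If $i$ is not rigid, then $b_i=\alpha_i$.

\begin{claim}\label{cl:inv}
If $I'\sim_\theta I$, then $\pi(I')\sim_{\theta+\Delta}\pi(I)$ in $R$, and $I'\cap M_i\sim_{b_i-\sigma}I\cap M_i$ in $M_i$ for every rigid $i$. In particular, $1\le|I'\cap M_i|\le b_i$ for rigid $i$.
\end{claim}
We use induction along a sequence. Suppose the claim holds for $I'$, and let $I''$ be the next set. If the vertex added or removed lies in a rigid module $M_i$, then
\[
|I''\setminus M_i|=|I'\setminus M_i|\le|\pi(I')|-\alpha_i-\sum_{j\ne i}(\alpha_j-b_j)\le\theta+\sigma-b_i .
\]
So $|I''\cap M_i|\ge b_i-\sigma$, which gives the second assertion for $I''$. Then $|\pi(I'')|\ge|I''|+\Delta\ge\theta+\Delta$, and the sets $\pi(I')$ and $\pi(I'')$ are nested. This proves the claim.

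By Claim~\ref{cl:inv}, every set in the class of $I$ has size at most $\theta+\sigma$. This size is attained by following a suitable sequence, so $\beta_X(I,\theta)=\theta+\sigma$. On the way to this size, or once it is reached, any given occupied non-rigid module can be emptied. Hence the rigid modules are exactly those met by every set in the class, and for rigid $i$ the number $b_i$ is the largest size of such an intersection. So $\sigma$, the rigid indices and all the $b_i$ depend only on the class.

Run the same procedure for $J$. If $I\sim_\theta J$, then these data agree, and $I'=J$ satisfies the conclusions of Claim~\ref{cl:inv}. We can test this from the given profiles.

Conversely, suppose the test succeeds. Let $I^*$ and $J^*$ be current sets for $I$ and $J$. By Claim~\ref{cl:replace} we may assume that they agree on the rigid modules. From $I^*$, follow a sequence from $\pi(I)$ to $\pi(J)$. No rigid module is emptied on the way. We reach a set that meets the same modules as $J^*$, agrees with $J^*$ on the rigid ones, and is maximum in the other modules it meets. It is equivalent to $J^*$ by Claim~\ref{cl:replace} applied to $J$.
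\end{proof}

For a prime module $D$, its \emph{skeleton} $D^\circ$ is the union of the sets $\opt(C)$ over the children $C$ of $D$. For an independent set $I$, let $\pi_D(I)$ be the union of these sets over the children that meet $I$.

\begin{corollary}\label{cor:prime}
The profile of $(I,J)$ in $X$ can be computed in polynomial time from the profiles of $(\pi_D(I),\pi_D(J))$ in $D^\circ$, where $D$ ranges over the prime modules of $X$.
\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:subst} to the strong modules of $X$ from the leaves upwards. At a parallel or series module, the graph $R$ is edgeless or complete multipartite, and its profiles are immediate.
\end{proof}

\subsection{Faces}

In this subsection and the next, $R$ is an induced subgraph of $G$ that contains a claw, and neighborhoods are taken in $R$.

For three induced $P_3$'s $Q_1,Q_2,Q_3$, let $W(Q_1,Q_2,Q_3)$ be the set of vertices with a neighbor in each of them. A \emph{special piece} is a shallow claw-free set that is a module of some graph $R-W(Q_1,Q_2,Q_3)$. Every connected module of a special piece is a special piece.

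Call a module \emph{principal} if it is strong, or is the union of two or three children of a series module. A \emph{cell} is a piece or special piece that contains a hole and is a principal module of the corresponding graph $R-N[Q]$ or $R-W(Q_1,Q_2,Q_3)$. The cells can be listed in polynomial time.

There are two kinds of \emph{faces}.
\begin{itemize}
\item A \emph{cell face} is a set $R-N(C)$, where $C$ is a cell. Its components are $C$ and the components of $R-N[C]$. By Lemma~\ref{lem:hole}, each of them is a piece or a special piece.
\item A \emph{chordal face} is a chordal set of the form $T\cup(X\setminus N[Q\cup T])$, where $X\in\cX(R)$ and $Q,T$ are possibly empty vertex sets with $|Q|\le6$ and $|T|\le12$.
\end{itemize}
The faces can be listed in polynomial time.

\begin{lemma}\label{lem:refine}
Let $F$ be a piece or special piece that contains a hole. Let $U$ be a vertex set such that $U\cap N(F)=\emptyset$ and $U\cap F$ lies in one co-component of $F$. Then $U$ is contained in a cell face.
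\end{lemma}
\begin{proof}
If $F$ is a strong module of the corresponding graph, then $F$ is a cell and we are done. Otherwise the co-components of $F$ are children of a series module. A hole of $F$ meets at most two of them. So some union $C$ of two or three of them contains both a hole and $U\cap F$. Then $C$ is a cell. Since $N(C)\subseteq N(F)\cup(F\setminus C)$, the set $U$ avoids $N(C)$.
\end{proof}

\begin{lemma}\label{lem:face}
Every independent set of $R$ is contained in a face.
\end{lemma}
\begin{proof}
Suppose the independent set $I$ lies in no cell face. By Lemma~\ref{lem:refine},
\begin{equation}\label{eq:nopiece}
\text{no piece or special piece $F$ containing a hole has $I\cap N(F)=\emptyset$.}
\end{equation}
Take $X\supseteq I$ from Lemma~\ref{lem:cover}. By~\eqref{eq:nopiece}, the components of $X$ that are pieces are chordal. If $X$ is chordal, it is a face. Otherwise we are in case (b), and every hole of $X$ consists of thin vertices.

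Let $K$ be a component of the graph induced by all the thin vertices. Then $I\cap N(K)=\emptyset$. Moreover $K$ is shallow. Indeed, let $zuvw$ be an induced path with $z\notin K$ and $u,v,w\in K$. Then $z$ has at least nine neighbors in $I$, of which at most six lie in $N[\{u,v,w\}]$. Two of the others give $\langle z;d,d';u,v,w\rangle$.

Suppose two such components $K$ and $K'$ contain holes. By Lemma~\ref{lem:hole}, the component of $R-N[K']$ containing $K$ is a piece, and it contradicts~\eqref{eq:nopiece}. So just one component $K$ contains a hole, and all holes of $X$ lie in $K$.

Suppose next that $K$ contains three pairwise anticomplete induced $P_3$'s $Q_1,Q_2,Q_3$, and let $W=W(Q_1,Q_2,Q_3)$. Since $K$ is claw-free, $K\cap W=\emptyset$. We show that $N(K)\subseteq W$. Otherwise some $z\in N(K)$ is anticomplete to, say, $Q_1$. The component $M$ of $K-N(z)$ containing $Q_1$ is a proper module of $K$. There are two cases.
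\begin{itemize}
\item If $K\not\subseteq N[M]$, then some vertex of $K\cap N(M)$ has a neighbor in $K\setminus N[M]$. Together with the two ends of $Q_1$, these form a claw in $K$.
\item If $K\subseteq N[M]$, then $Q_2\subseteq M$, because no vertex of $Q_2$ is complete to $M$. So $M$ has three independent vertices, and any vertex of $K\setminus M$ is the center of a claw in $K$.
\end{itemize}
Both cases are impossible. Hence $K$ is a component of $R-W$ and is a special piece, contradicting~\eqref{eq:nopiece}.

Consequently, a maximal family of pairwise anticomplete induced $P_3$'s in $K$ has at most two members. Let $Q$ be their union and let $T=I\cap N[Q]$. Since the vertices of $Q$ are thin, $|T|\le12$. The set $T\cup(X\setminus N[Q\cup T])$ contains $I$. A hole in it would lie in $K-N[Q]$ and would contain a further induced $P_3$. So this set is a chordal face.
\end{proof}

\subsection{Passing from one face to the next}

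Let $\cP(R)$ consist of the sets $\opt\bigl((Y\cap Y')\setminus N[S]\bigr)$, where $Y$ and $Y'$ are faces and $S$ is a set of at most two vertices. By Theorem~\ref{thm:mwis}, $\cP(R)$ can be computed in polynomial time.

\begin{lemma}\label{lem:link}
If $I\sim_\theta J$ in $R$, then there are faces $Y_1,\dots,Y_m$ and independent sets $I=A_0,A_1,\dots,A_m=J$ such that $A_1,\dots,A_{m-1}\in\cP(R)$ and $A_{j-1}\sim_\theta A_j$ in $Y_j$ for all $j$.
\end{lemma}
\begin{proof}
Take a shortest $\theta$-sequence $I_0,\dots,I_\ell$ from $I$ to $J$, and subject to this maximize $\sum_r|I_r|$. Then
\begin{equation}\label{eq:valley}
\text{if the removal of $z$ is directly followed by the addition of $y$, then $y$ and $z$ are adjacent.}
\end{equation}
Otherwise we could cancel or exchange the two steps.

A \emph{window} is an inclusion-wise maximal interval of indices $r$ such that all the sets $I_r$ lie in a common face. Fix one such face for each window, and order the windows by their left ends. Their right ends then increase as well. By Lemma~\ref{lem:face}, any two consecutive sets of the sequence lie in a common face. So the windows cover the sequence, and consecutive windows overlap.

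Let $[s_0,t]$ and $[s,t_1]$ be consecutive windows, with faces $Y$ and $Y'$, so that $s_0<s\le t<t_1$. It suffices to find $P\in\cP(R)$ that is $\theta$-equivalent to $I_t$ both in $Y$ and in $Y'$. Since the windows are maximal and consecutive,
\begin{equation}\label{eq:noface}
\text{no face contains } U=I_{s-1}\cup I_s\cup\dots\cup I_{t+1}.
\end{equation}
We have $I_{t+1}=I_t\cup\{y\}$ with $y\in Y'\setminus Y$, and similarly $I_{s-1}\supset I_s$. If $|I_t|=\theta$, then $I_{t-1}=I_t\cup\{z\}$ for some $z\in Y$, and $z$ is adjacent to $y$ by~\eqref{eq:valley}.

\medskip\noindent\textbf{Case 1: both faces are chordal.}
If $|I_t|>\theta$, take $P=\opt(Y\cap Y')$ and apply Lemma~\ref{lem:easy}(a). Otherwise take $P=\opt((Y\cap Y')\setminus N[\{y,z\}])$, so that $|P|\ge|I_t|$. Apply Lemma~\ref{lem:easy}(a) to $I_t\cup\{z\}$ and $P\cup\{z\}$ in $Y$, and to $I_t\cup\{y\}$ and $P\cup\{y\}$ in $Y'$.

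\medskip\noindent\textbf{Case 2: one of the faces is a cell face.}
The sets $I_s,\dots,I_t$ are equivalent in both faces. So, reversing the sequence if necessary, we may assume that $Y$ is a cell face. We take
\[
P=\opt((Y\cap Y')\setminus N[y]).
\]
Call the components of $Y-N(y)$ \emph{parts}. Every component of $Y$ is a piece or special piece, and in particular is shallow. Since $y\notin Y$, every part is therefore a module of $Y$, and is itself a piece or special piece. The set $I_t$ lies in the union of the parts. For each part $F$, the set $P\cap F$ is a maximum independent set of $F\cap Y'$.

A part $F$ is \emph{transient} if $I_r\cap F=\emptyset$ for some $r\in[s,t]$, and \emph{persistent} otherwise.

\emph{Every persistent part $F$ is chordal.} Each of the sets $I_{s-1},\dots,I_t$ meets $F$ and lies in $Y$. As $F$ is a module of $Y$, these sets avoid $N(F)$. Also $y\notin N(F)$, so $U\cap N(F)=\emptyset$. The sets $I_r\cap F$ for $s-1\le r\le t+1$ are non-empty and independent, and consecutive ones are nested. So they all lie in the same co-component of $F$. If $F$ contained a hole, Lemma~\ref{lem:refine} would contradict~\eqref{eq:noface}.

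We first deal with the transient parts. For such a part $F$, let $r_F$ be the last $r\in[s,t]$ with $I_r\cap F=\emptyset$. For $r\in[s,t]$, obtain $I'_r$ from $I_r$ by replacing $I_r\cap F$ with $P\cap F$ for every transient $F$ with $r_F<r$. Each replaced set is a non-empty subset of $F\cap Y'$, and $F$ is a module of $Y$. Hence $I'_r$ is an independent subset of $Y\cap Y'$ with $|I'_r|\ge|I_r|$. Consecutive sets $I'_r$ are nested, and $I'_s=I_s$. So $I'_t\sim_\theta I_t$ in $Y\cap Y'$. The set $I'_t$ meets the same parts as $I_t$, and it agrees with $P$ on the transient parts that it meets.

Next we treat the persistent parts one after the other. By Lemma~\ref{lem:easy}(a), we can change $I_t\cap F$ into $P\cap F$ inside $F\cap Y'$ while the size stays at least $|I_t\cap F|-1$. After doing so for all persistent parts, we have a subset of $P$ of size at least $|I_t|$. If $|I_t|>\theta$, all these steps form a $\theta$-sequence in $Y\cap Y'$, and we are done.

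If $|I_t|=\theta$, we perform the same steps in the presence of one extra vertex, which we remove at the end. In $Y'$ we use $y$, which is anticomplete to all parts. In $Y$ we use $z$. Being adjacent to $y$, the vertex $z$ lies in no part. It has no neighbor in $I_t$ and the parts are modules of $Y$, so it is anticomplete to every part that meets $I_t$. Thus $I_t\sim_\theta P$ in each of the two faces.
\end{proof}

\subsection{The algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(G,I,J)$ be an instance. Let $\cP$ consist of $I$, $J$ and the members of $\cP(D^\circ)$ for all $D\in\cD$ whose skeleton contains a claw. This is a polynomial family of independent sets of $G$, computable in polynomial time.

For every $D\in\cD$ and all $P,P'\in\cP$, we compute the profile of $(\pi_D(P),\pi_D(P'))$ in $D^\circ$. All prime modules of $G$ belong to $\cD$. So Corollary~\ref{cor:prime} then gives the profile of $(I,J)$ in $G$, and in particular decides whether $I\sim_{|I|-1}J$.

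We process $\cD$ in order of increasing size. Fix $D$ and let $R=D^\circ$. If $R$ is claw-free, we use Lemma~\ref{lem:easy}(b). Assume that $R$ contains a claw.

\emph{Profiles inside a face.} Let $Y$ be a face of $R$. We compute the profile of $(\pi_D(P)\cap Y,\pi_D(P')\cap Y)$ in $Y$. For a chordal face, Lemma~\ref{lem:easy}(b) applies. For a cell face, Lemma~\ref{lem:subst} reduces the task to the components of $Y$. A special piece is claw-free, so Lemma~\ref{lem:easy}(b) applies again. For a piece, Corollary~\ref{cor:prime} reduces the task to the skeletons of its prime modules $F$.

By Lemma~\ref{lem:reset}, $\widetilde F$ is a smaller member of $\cD$, and the children of $F$ are the sets $C\cap R$, where $C$ is a child of $\widetilde F$. Such a set $C$ is a union of children of $D$. The set $\opt(C)$ meets each of these children either in its optimum or not at all, so $\opt(C)=\opt(C\cap R)$. Also, $C\cap R$ meets $\pi_D(P)$ if and only if $C$ meets $P$. Therefore
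\[
F^\circ=\widetilde F^{\,\circ}\qquad\text{and}\qquad \pi_F(\pi_D(P))=\pi_{\widetilde F}(P),
\]
and the same holds for $P'$. The required profile has thus been computed already.

\emph{Profiles in $R$.} For each $\theta$, build a graph $\Gamma_\theta$ whose nodes are the sets $\pi_D(P)$, $P\in\cP$, of size at least $\theta$. Join $S$ and $S'$ if, for some face $Y$, the sets $S\cap Y$ and $S'\cap Y$ have size at least $\theta$ and are $\theta$-equivalent in $Y$. Adjacent nodes are $\theta$-equivalent in $R$.

Conversely, suppose two nodes are $\theta$-equivalent in $R$, and take the chain $A_0,\dots,A_m$ of Lemma~\ref{lem:link}. Each $A_j$ is contained in $\pi_D(A_j)$, which is a node of $\Gamma_\theta$. If $A_j$ lies in a face $Y$, then it is equivalent in $Y$ to $\pi_D(A_j)\cap Y$. So the sets $\pi_D(A_j)$ form a walk in $\Gamma_\theta$. Hence $\theta$-equivalence of nodes is connectivity in $\Gamma_\theta$.

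Finally, apply Lemma~\ref{lem:link} to a node $S$ and a largest set in its class. It shows that $\beta_R(S,\theta)$ is the maximum of $\beta_Y(S'\cap Y,\theta)$ over all nodes $S'$ in the component of $S$ and all faces $Y$ with $|S'\cap Y|\ge\theta$.

There are polynomially many choices of $D$, $P$, $P'$, $Y$ and $\theta$, and each is handled in polynomial time.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have shown that $S_{1,1,3}$ is the largest subdivided claw whose exclusion makes \TJR tractable, unless $\mathsf P=\PSPACE$. Since jumps between maximum independent sets are slides, Theorem~\ref{thm:main} also solves \TSR for maximum independent sets in $S_{1,1,3}$-free graphs. For arbitrary independent sets that problem is \PSPACE-complete~\cite{BKL}.

The one connected graph left open is $P_6$. Our method does not extend to it directly, because Lemma~\ref{lem:hole} fails there: a vertex complete to a cell may start an induced $P_4$ in the rest of the graph. The subproblems then need not be shallow, and we do not know how to bound their number. It would also be interesting to classify the disconnected graphs $H$, and to find an algorithm for $S_{1,1,3}$-free graphs with a small exponent.

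\end{document}
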